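\documentclass[10pt,reqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newcommand{\dV}{\,\mathrm{dV}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\OO}{O}
\DeclareMathOperator{\oo}{o}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\thesection}{\Roman{section}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Weyl asymptotics for curl]{Weyl asymptotics for the curl operator via commutators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of B\"ar's Weyl law, including its sharp remainder, for the positive and for the negative eigenvalues of $\curl$ on a closed oriented Riemannian manifold of odd dimension.
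Bessel's inequality and a few commutators of differential operators lead to a first-order differential inequality for an eigenvalue sum.
Integrating it gives the remainder estimate, and the leading term of the heat kernel supplies the constant.
No wave equation, microlocal analysis or Tauberian theorem is used.
\end{abstract}

\maketitle

\section{Introduction}

If the electric and magnetic fields in an empty region of space are combined into $\Psi=E+iB$, Maxwell's equations take the form
$$
i\partial_t\Psi=\curl\Psi,\qquad \dive\Psi=0 .
$$
Solutions $\Psi=e^{-i\lambda t}\Psi_0$ with $\lambda\neq0$ correspond to eigenfields of $\curl$.
The modulus of $\lambda$ is the frequency of the oscillation, and its sign is the handedness.
The problem of counting the frequencies of a bounded cavity goes back to Weyl \cite{Weyl}, who found the leading term, of order $\lambda^3$.
Safarov \cite{Saf} bounded the remainder by $\OO(\lambda^2)$.

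On a closed oriented Riemannian manifold $M$ of dimension $n=2m+1$, the role of $\curl$ is played by $*d$ or $i*d$ on $m$-forms.
Write $N_+(\lambda)$ and $N_-(\lambda)$ for the number of its eigenvalues in $(0,\lambda]$ and in $[-\lambda,0)$, respectively.
B\"ar \cite[Sec.~IV]{Baer} proved that
\begin{equation}\label{eq:main}
N_\pm(\lambda)=\frac{\vol(M)}{2\,\pi^{m+1}\,n\,m!}\,\lambda^n+\OO(\lambda^{n-1})
\qquad(\lambda\to\infty).
\end{equation}
The difficult part is the remainder.
Already for the Laplacian on functions, the corresponding estimate is a theorem due to Levitan, Avakumovi\'c and H\"ormander \cite{Lev,Ava,Hoer}.
In addition, $\curl$ is neither elliptic nor semibounded.
B\"ar takes the remainder from Ivrii's microlocal theorem on systems \cite{Ivrii}.
For $n=3$ a detailed proof can be found in the work of Capoferri and Vassiliev on pseudodifferential projections \cite{CV}.
Also for $n=3$, Bracchi, Capoferri and Vassiliev \cite{BCV} have constructed $e^{-it\curl}$ by oscillatory integrals.
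This gives \eqref{eq:main} together with pointwise and higher-order refinements, which we do not address.

The purpose of this note is to prove \eqref{eq:main} directly, in all odd dimensions.
From the literature we take only textbook facts about the Hodge-Laplacian $\Delta$, and no Weyl law of any kind.
The eigenforms counted by $N_+(\lambda)$ make up the bottom of the spectrum of $\Delta-\lambda\curl$, so they obey a variational inequality.
We test this inequality with operators of the form $\lambda\cdot(\text{coordinate})\pm(\text{derivative})$.
The two signs give the two halves of the estimate
\begin{equation}\label{eq:intro}
\sum_{0<\lambda_j\le\lambda}\big((n+2)\lambda_j^2-(n+1)\lambda\lambda_j\big)=\OO\big(\lambda N_+(\lambda)\big)
\end{equation}
for the eigenvalues $\lambda_j$ of $\curl$.
This says that $\sum_{0<\lambda_j\le\lambda}\lambda_j(\lambda-\lambda_j)$ nearly satisfies Euler's equation for homogeneous functions of degree $n+2$.
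The remainder in \eqref{eq:main} then follows by integration.

The method is closest to the commutator sum rules of Harrell and Stubbe \cite{HS97,HS11}; see also Levitin and Parnovski \cite{LP}.
Harrell and Hermi \cite{HH} turned such rules into one-sided differential inequalities for Riesz means, and \cite{HS11} does this on manifolds.
Our variational inequality is an instance of the averaged variational principle of Harrell and Stubbe, for which we refer to \cite[Sec.~2]{EHIS}.
The operator $\Delta-\lambda\curl$ appears, for one fixed $\lambda$, in a Bochner argument in \cite[Sec.~V]{Baer}.
What we add is a choice of test operators that makes the sum rule two-sided, with an error small enough for the sharp remainder.
We do not know of an earlier proof of such a remainder along these lines.

Sec.~\ref{sec:forms} lists the facts about $\Delta$ that we use.
In Sec.~\ref{sec:curl} we diagonalize $\curl$ and compute the commutators and heat traces needed later.
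Sec.~\ref{sec:spec} contains the proofs of \eqref{eq:intro} and \eqref{eq:main}.
In Sec.~\ref{sec:ex} we illustrate the argument on the $3$-sphere and for the Laplacian on functions.

\section{Differential forms}\label{sec:forms}

Let $(M,g)$ be a closed oriented Riemannian manifold of dimension $n=2m+1$.
Forms are complex-valued.
The $L^2$-product $(\cdot,\cdot)$ is antilinear in the first argument, and $L^\dagger$ is the formal adjoint of $L$.
Differential operators have smooth coefficients, and ``of order $k$'' means ``of order at most $k$''.
Since $n$ is odd, we have $*^2=\id$, $*^\dagger=*$, and $d^\dagger=(-1)^p*d\,*$ on $p$-forms.
In a local orthonormal frame $e_1,\dots,e_n$,
\begin{equation}\label{eq:d}
d=\sum_k e_k^\flat\wedge\nabla_{e_k},\qquad d^\dagger=-\sum_k e_k\lrcorner\,\nabla_{e_k}.
\end{equation}
The Hodge-Laplacian $\Delta=dd^\dagger+d^\dagger d$ commutes with $d$ and $*$, and it differs from $\nabla^\dagger\nabla$ by an operator of order $0$.
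We use three standard facts about $\Delta$ on $m$-forms; see \cite[Chs.~5 and 7]{Roe} and, for the third, also \cite[Thm.~2.30]{BGV}.

\begin{enumerate}
\item[(A)]
The eigenvalues of $\Delta$ are nonnegative and discrete.
Its eigenspaces are finite-dimensional, consist of smooth forms, and span a dense subspace of $L^2$.
\item[(B)]
For each differential operator $L$ of order $k\in\{0,1,2\}$ there is a constant $K_L$ such that $\Delta\omega=\mu\omega$ implies $\|L\omega\|\le K_L(1+\mu)^{k/2}\|\omega\|$.
This is the elliptic estimate in $H^1$ and $H^2$, applied to eigenforms.
\item[(C)]
Let $r$ be the Riemannian distance.
On a neighborhood of the diagonal, the integral kernel of $e^{-t\Delta}$ can be written as
$$
k_t(x,y)=(4\pi t)^{-n/2}e^{-r(x,y)^2/4t}\sum_{l=0}^{l_0}t^l\Phi_l(x,y)+\rho_t(x,y).
$$
Here the $\Phi_l$ are smooth, $\Phi_0(x,x)=\id$, and, if $l_0$ is large enough, $\rho_t$ is bounded in $C^2$ for $0<t\le1$.
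\end{enumerate}

\section{The curl operator}\label{sec:curl}

\subsection{Eigenforms}

\begin{definition}
On $m$-forms we set $\curl=\tau*d$, where $\tau=1$ for odd $m$ and $\tau=i$ for even $m$.
\end{definition}

\begin{lemma}\label{lem:basis}
There is an orthonormal basis $(\omega_j)$ of the square-integrable $m$-forms, consisting of smooth forms with
$$
\Delta\omega_j=\mu_j\omega_j,\qquad \curl\omega_j=\lambda_j\omega_j,\qquad \lambda_j\in\mathbb R .
$$
If $\lambda_j\ne0$, then $\mu_j=\lambda_j^2$.
\end{lemma}

\begin{proof}
From $\tau^2=(-1)^{m+1}$ and the formulas for $*$ and $d^\dagger$ we get
$$
\curl^\dagger=\curl,\qquad \curl^2=d^\dagger d,\qquad d^\dagger\curl=0 .
$$
Since $\curl$ commutes with $\Delta$, we can diagonalize it on each eigenspace in (A).
If $\lambda_j\neq0$, then $d^\dagger\omega_j=\lambda_j^{-1}d^\dagger\curl\omega_j=0$, and so $\Delta\omega_j=\curl^2\omega_j$.
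\end{proof}

A symmetric operator with an orthonormal basis of eigenvectors is essentially selfadjoint.
Thus the $\lambda_j$ are the eigenvalues of the selfadjoint operator $\curl$, listed with multiplicity, and
$$
N_\pm(\lambda)=\#\{j\mid 0<\pm\lambda_j\le\lambda\}<\infty .
$$

\subsection{Commutators}

Choose a finite partition of unity $(\chi_\alpha)$ subordinate to charts $(x_\alpha^1,\dots,x_\alpha^n)$.
For each pair $a=(\alpha,k)$ put $V_a=\chi_\alpha\,\partial/\partial x_\alpha^k$.
Let $f_a$ be a smooth real function on $M$ which equals $x^k_\alpha$ near the support of $\chi_\alpha$.
Then
\begin{equation}\label{eq:frame}
\sum_a df_a\otimes V_a=\id_{TM},\qquad\text{and hence}\qquad\sum_aV_a(f_a)=n .
\end{equation}
The operators
$$
P_a=\nabla_{V_a}+\tfrac12\dive V_a
$$
on $m$-forms satisfy $P_a^\dagger=-P_a$ and $[P_a,f_a]=V_a(f_a)$.

\begin{lemma}\label{lem:comm}
Let $L$ be $\curl$ or $\Delta$, and let $k=1$ or $k=2$ be its order. Then:
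\begin{enumerate}
\item[(i)] $[f_a,[\curl,f_a]]=0$ and $[f_a,[\Delta,f_a]]=2|df_a|^2$;
\item[(ii)] $[P_a,[L,P_a]]$ has order $k$;
\item[(iii)] $\sum_aP_a[L,f_a]-kL$ has order $k-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a smooth real function $f$ we have
$$
[\curl,f]=\tau*(df\wedge\cdot\,),\qquad[\Delta,f]=-2\nabla_{\grad f}+(\Delta f),
$$
which gives (i).
In a local trivialization, $P_a$ is a vector field acting componentwise plus a matrix-valued function.
Commuting with either does not raise the order, which gives (ii).
Finally, by \eqref{eq:frame} and \eqref{eq:d}, we have modulo terms of lower order
\begin{align*}
\sum_aP_a[\curl,f_a]&\equiv\tau*\sum_adf_a\wedge\nabla_{V_a}=\curl,\\
\sum_aP_a[\Delta,f_a]&\equiv-2\sum_a\nabla_{V_a}\nabla_{\grad f_a}\equiv2\nabla^\dagger\nabla\equiv2\Delta .\qedhere
\end{align*}
\end{proof}

\subsection{Heat traces}

\begin{lemma}\label{lem:heat}
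We have $N_\pm(\lambda)=\OO(\lambda^n)$ as $\lambda\to\infty$.
Moreover, as $t\searrow0$,
\begin{align}
\sum_j\lambda_je^{-t\lambda_j^2}&=\OO(t^{-n/2}),\label{eq:heat1}\\
\sum_j\lambda_j^2e^{-t\lambda_j^2}&=\frac{n!}{(m!)^2}\cdot\frac{\vol(M)}{2t\,(4\pi t)^{n/2}}+\OO(t^{-n/2}).\label{eq:heat2}
\end{align}
\end{lemma}

\begin{proof}
For $p=0,1,2$ the trace of $\curl^pe^{-t\Delta}$ is
$$
\sum_j\lambda_j^pe^{-t\mu_j}=\int_M\tr\big(\curl^p_xk_t(x,y)\big)\big|_{x=y}\dV(y).
$$
If $p\ge1$, only $\lambda_j\ne0$ contribute, and for these $\mu_j=\lambda_j^2$.
We insert (C).
At $x=y$ the Gaussian $e^{-r(x,y)^2/4t}$, as a function of $x$, has value $1$, gradient $0$ and Hessian $-g/2t$.
For $p=0,1$ the trace is therefore $\OO(t^{-n/2})$.
This gives \eqref{eq:heat1} and
$$
N_\pm(\lambda)\le e\sum_je^{-\mu_j/\lambda^2}=\OO(\lambda^n).
$$
For $p=2$ the only larger contribution arises when $l=0$ and both derivatives in $\curl^2=d^\dagger d$ fall on the Gaussian.
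By \eqref{eq:d} it is $(2t)^{-1}(4\pi t)^{-n/2}$ times the trace of $\sum_ke_k\lrcorner\,(e_k^\flat\wedge\cdot\,)=(n-m)\,\id$ on $\Lambda^mT_y^*M$.
That trace is $(n-m)\binom nm=n!/(m!)^2$.
\end{proof}

\section{The spectrum}\label{sec:spec}

\subsection{A variational inequality}

For $\lambda\ge1$ put
$$
H=\Delta-\lambda\curl,\qquad J=\{j\mid0<\lambda_j\le\lambda\}.
$$
By Lemma~\ref{lem:basis}, $H\omega_j=h_j\omega_j$, where $h_j=\lambda_j(\lambda_j-\lambda)$ if $\lambda_j\ne0$ and $h_j=\mu_j\ge0$ if $\lambda_j=0$.
Hence
\begin{equation}\label{eq:sign}
h_j\le0\quad\text{for }j\in J,\qquad h_j\ge0\quad\text{for }j\notin J .
\end{equation}
For differential operators $L$ and $L'$ we define the finite sums
\begin{align*}
\tr_\lambda(L)&=\sum_{j\in J}(\omega_j,L\omega_j),\\
q(L,L')&=\sum_{j\in J}\big(L\omega_j,(H-h_j)L'\omega_j\big)=\tr_\lambda\big(L^\dagger[H,L']\big).
\end{align*}
The form $q$ is Hermitian, and $\tr_\lambda([H,L])=0$ for every $L$.
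In particular, $\tr_\lambda(L[H,L]+[H,L]L)=\tr_\lambda([H,L^2])=0$, so that
\begin{equation}\label{eq:double}
q(L,L)=\pm\tfrac12\tr_\lambda\big([L,[H,L]]\big)\qquad\text{if }L^\dagger=\pm L .
\end{equation}

\begin{lemma}\label{lem:var}
Every differential operator $A$ on $m$-forms satisfies
$$
q(A,A)\ge\tr_\lambda\big(H[A,A^\dagger]\big).
$$
\end{lemma}

\begin{proof}
Expand $A\omega_j$ in the basis $(\omega_k)$.
By \eqref{eq:sign} we may first drop the terms with $k\notin J$ and then apply Bessel's inequality to $A^\dagger\omega_k$:
$$
\sum_{j\in J}(A\omega_j,HA\omega_j)
\ge\sum_{k\in J}h_k\sum_{j\in J}|(A^\dagger\omega_k,\omega_j)|^2
\ge\sum_{k\in J}h_k\|A^\dagger\omega_k\|^2 .
$$
Subtracting $\sum_{j\in J}h_j\|A\omega_j\|^2$ from both ends gives the claim.
\end{proof}

\subsection{The sum rule}

\begin{lemma}\label{lem:sum}
There is a constant $K$ such that for all $\lambda\ge1$
$$
\Big|\sum_{0<\lambda_j\le\lambda}\big((n+2)\lambda_j^2-(n+1)\lambda\lambda_j\big)\Big|\le K\lambda N_+(\lambda).
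$$
\end{lemma}

\begin{proof}
Write $N=N_+(\lambda)$.
For $\eps=\pm1$ let $A=\lambda f_a+\eps P_a$.
Then $A^\dagger=\lambda f_a-\eps P_a$ and $[A,A^\dagger]=2\eps\lambda V_a(f_a)$.
We apply Lemma~\ref{lem:var}, sum over $a$ and use \eqref{eq:frame}:
\begin{equation}\label{eq:key}
\sum_a\Big(\lambda^2q(f_a,f_a)+q(P_a,P_a)+2\eps\lambda\operatorname{Re}q(P_a,f_a)\Big)\ge2\eps\lambda\,n\tr_\lambda(H).
\end{equation}
Since $\mu_j\le\lambda^2$ for $j\in J$, fact (B) shows that $\tr_\lambda(L)=\OO(\lambda^kN)$ for each fixed operator $L$ of order $k\le2$.
The $f_a$ and $P_a$ do not depend on $\lambda$.
Hence \eqref{eq:double} and the three parts of Lemma~\ref{lem:comm} give, in turn,
\begin{align*}
q(f_a,f_a)&=\tr_\lambda(|df_a|^2)=\OO(N),\\
q(P_a,P_a)&=-\tfrac12\tr_\lambda\big([P_a,[\Delta,P_a]]\big)+\tfrac\lambda2\tr_\lambda\big([P_a,[\curl,P_a]]\big)=\OO(\lambda^2N),\\
\sum_aq(P_a,f_a)&=-\sum_a\tr_\lambda\big(P_a[H,f_a]\big)=-\tr_\lambda(2\Delta-\lambda\curl)+\OO(\lambda N).
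\end{align*}
Insert these into \eqref{eq:key} and divide by $2\lambda$.
With a constant $K$ independent of $\lambda$, we obtain for both signs $\eps$
$$
\eps\tr_\lambda(nH+2\Delta-\lambda\curl)\le K\lambda N .
$$
This is the claim, because $nH+2\Delta-\lambda\curl=(n+2)\Delta-(n+1)\lambda\curl$.
\end{proof}

\subsection{Weyl asymptotics}

\begin{theorem}[B\"ar]\label{thm:Weyl}
On every closed oriented Riemannian manifold $M$ of dimension $n=2m+1$, the counting functions of $\curl$ satisfy
$$
N_\pm(\lambda)=\frac{\vol(M)}{2\,\pi^{m+1}\,n\,m!}\,\lambda^n+\OO(\lambda^{n-1})\qquad(\lambda\to\infty).
$$
\end{theorem}

\begin{proof}
If $n=1$, then $M$ is a finite union of circles.
A circle of length $\ell$ contributes $\lfloor\ell\lambda/2\pi\rfloor$ to $N_\pm(\lambda)$, as required.
Now let $n\ge3$.

We begin with the remainder. Put
$$
S(\lambda)=\sum_{0<\lambda_j\le\lambda}\lambda_j,\qquad
F(\lambda)=\int_0^\lambda S(s)\,ds=\sum_{0<\lambda_j\le\lambda}\lambda_j(\lambda-\lambda_j).
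$$
The sum in Lemma~\ref{lem:sum} equals $\lambda S-(n+2)F$.
Since $N_+(\lambda)=\OO(\lambda^n)$ by Lemma~\ref{lem:heat}, we have
\begin{equation}\label{eq:ode}
\lambda S(\lambda)-(n+2)F(\lambda)=\OO(\lambda^{n+1}).
\end{equation}
The function $F$ is continuous and piecewise linear with $F'=S$, so \eqref{eq:ode} says that $(\lambda^{-n-2}F)'=\OO(\lambda^{-2})$.
Therefore $\lambda^{-n-2}F(\lambda)$ has a limit $c$ as $\lambda\to\infty$, and it differs from $c$ by $\OO(\lambda^{-1})$.
Using \eqref{eq:ode} once more, we get
$$
S(\lambda)=(n+2)\,c\,\lambda^{n+1}+\OO(\lambda^n).
$$
As $S$ vanishes near $0$ and $n>1$, summation by parts yields
$$
N_+(\lambda)=\frac{S(\lambda)}\lambda+\int_0^\lambda\frac{S(s)}{s^2}\,ds=\kappa_+\lambda^n+\OO(\lambda^{n-1})
$$
with $\kappa_+=(n+1)(n+2)c/n$.
Reversing the orientation of $M$ replaces $\curl$ by $-\curl$.
Hence also $N_-(\lambda)=\kappa_-\lambda^n+\OO(\lambda^{n-1})$ for some constant $\kappa_-$.

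Next we identify $\kappa_\pm$.
Let $\varphi(u)=u^pe^{-u^2}$ with $p\in\{1,2\}$.
Summation by parts and dominated convergence give, as $t\searrow0$,
\begin{align*}
t^{\frac{n+p}2}\sum_{\pm\lambda_j>0}|\lambda_j|^pe^{-t\lambda_j^2}
&=-\int_0^\infty t^{\frac n2}N_\pm\big(u/\sqrt t\,\big)\,\varphi'(u)\,du\\
&\longrightarrow-\kappa_\pm\int_0^\infty u^n\varphi'(u)\,du
=\kappa_\pm\,\frac n2\,\Gamma\Big(\frac{n+p}2\Big).
\end{align*}
For $p=1$, comparison with \eqref{eq:heat1} shows that $\kappa_+=\kappa_-$.
For $p=2$, comparison with \eqref{eq:heat2} then shows that
$$
\kappa_\pm\,n\,\Gamma\Big(\frac n2+1\Big)=\frac{n!\,\vol(M)}{2\,(m!)^2\,(4\pi)^{n/2}} .
$$
Since $\Gamma(\frac n2+1)=\sqrt\pi\,n!/(2^n\,m!)$, we conclude that $\kappa_\pm=\vol(M)/(2\,\pi^{m+1}\,n\,m!)$.
\end{proof}

\section{Examples}\label{sec:ex}

\subsection{The round $3$-sphere}

On the unit sphere $S^3$ the positive eigenvalues of $\curl$ are the integers $k\ge2$, with multiplicity $k^2-1$; see \cite[Sec.~VI]{Baer}.
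Thus $N_+(\lambda)\sim\lambda^3/3$, and $N_+$ has jumps of size comparable to $\lambda^2$.
If $\theta$ denotes the fractional part of $\lambda$, the sum in Lemma~\ref{lem:sum} is
$$
\sum_{2\le k\le\lambda}(k^2-1)(5k^2-4\lambda k)=\big(\tfrac12-\theta\big)\lambda^4+\OO(\lambda^3).
$$
So the order of the error is optimal both in Lemma~\ref{lem:sum} and in Theorem~\ref{thm:Weyl}.

\subsection{The Laplacian on functions}

The argument also recovers the classical scalar remainder estimate, on a closed manifold of any dimension $n$.
Let $\mu_j$ now denote the eigenvalues of $\Delta$ on functions.
Take $H=\Delta-\lambda^2$, $J=\{j\mid\mu_j\le\lambda^2\}$ and $N(\lambda)=\#J$.
Then \eqref{eq:sign} holds, and the proof of Lemma~\ref{lem:sum} gives $\tr_\lambda(nH+2\Delta)=\OO(\lambda N(\lambda))$.
The heat trace again gives $N(\lambda)=\OO(\lambda^n)$.
For $R(\lambda)=\sum_{j\in J}(\lambda^2-\mu_j)$ we have $R'=2\lambda N$, and therefore
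$$
\lambda R'-(n+2)R=\tr_\lambda(nH+2\Delta)=\OO(\lambda^{n+1}).
$$
Integrating as in the proof of Theorem~\ref{thm:Weyl}, we find $N(\lambda)=\kappa\lambda^n+\OO(\lambda^{n-1})$ for a constant $\kappa$.

\end{document}
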